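\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SW}{SW}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Infinitely many Lefschetz pencils after one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed symplectic $4$-manifold containing a symplectic surface of positive genus and square zero. We prove that $X\#\CPb$ carries infinitely many inequivalent Lefschetz pencils with the same genus, the same fiber class and a common compatible symplectic form. The genus can be arbitrarily large, and on $X\#4\CPb$ every large genus occurs. This extends a theorem of Lee and Serv\'an from the minimal symplectic $4$-manifolds with $c_1^2<0$ to the non-minimal ones, apart from two families that we specify. The elliptic surfaces $E(3),E(5),\dots$ carry infinitely many pencils of one genus with no blow-up at all. The main tool places a given surface of square $-1$ in a fiber of a pencil of controlled genus.
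\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Donaldson \cite{Don} and Gompf \cite{GS}, a closed oriented $4$-manifold is symplectic exactly when it carries a Lefschetz pencil. Neither theorem says how many pencils there are once the genus is fixed.

\begin{question}[{\cite[Problem 4.98]{K3}; cf.\ \cite[Question 6.4]{BH}}]\label{q:K3}
Given a closed symplectic $4$-manifold, can one find inequivalent Lefschetz pencils on it of the same, sufficiently large, genus? Can one find infinitely many?
\end{question}

Lee and Serv\'an \cite{LS} found the first infinite families. They showed that an $S^2$-bundle over $\Sigma_g$, $g\geq2$, has infinitely many pencils of genus $2g$, with one fiber class and one compatible symplectic form. We obtain such families from a hypothesis on a single embedded surface, and in unbounded genus.

\begin{thm}\label{thm:main}
Let $(X,\omega_X)$ be a closed symplectic $4$-manifold that contains a connected symplectic surface of positive genus and self-intersection $0$. Let $k\geq1$ and $M=X\#k\CPb$. For infinitely many $h$, and for all sufficiently large $h$ if $k\geq4$, there is an infinite sequence of genus-$h$ Lefschetz pencils on $M$ such that:
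\begin{enumerate}[(a)]
\item they are pairwise inequivalent, and so are the Lefschetz fibrations obtained by blowing up their base points;
\item they have the same fiber class and the same number of base points;
\item they are all compatible with one symplectic form, which is deformation equivalent to a blow-up of $\omega_X$.
\end{enumerate}
\end{thm}

The theorem applies to every non-minimal irrational ruled surface, including those over the torus, to $\CP^2\#k\CPb$ for $k\geq10$, and to the one-point blow-ups of $T^4$, the K3 surface and the Enriques surface.

By a theorem of Liu \cite{Liu}, the manifolds treated in \cite{LS} are exactly the \emph{minimal} symplectic $4$-manifolds with $c_1^2<0$. Our second theorem removes the minimality, with two provisos.

\begin{thm}\label{thm:c1}
Let $M$ be a closed, non-minimal symplectic $4$-manifold with $c_1^2(M)<0$, and write $M=X\#k\CPb$ with $X$ minimal.
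\begin{enumerate}[(i)]
\item If the canonical class of $X$ is torsion, assume that $X$ contains a symplectic torus.
\item If $b_2^+(X)=1$ and $X$ is neither rational nor ruled, assume that $k>4c_1^2(X)$.
\end{enumerate}
Then for infinitely many $h$ there are infinitely many pairwise inequivalent genus-$h$ Lefschetz pencils on $M$, with the same fiber class and a common compatible symplectic form.
\end{thm}

Thus $c_1^2<0$ is the only hypothesis for rational and ruled surfaces, in Kodaira dimension $1$, and in Kodaira dimension $2$ when $b_2^+>1$. The method also reaches some minimal, simply-connected manifolds, although there the fiber class varies.

\begin{thm}\label{thm:elliptic}
Let $n\geq3$ be odd. For infinitely many $h$, the elliptic surface $E(n)$ admits infinitely many pairwise inequivalent genus-$h$ Lefschetz pencils with the same number of base points.
\end{thm}

\begin{rmk}[What remains open]
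These results do not settle Question \ref{q:K3} in general. They say nothing about $\CP^2$ or the K3 surface themselves, and they do not recover the theorem of \cite{LS} on minimal ruled surfaces.
\end{rmk}

\subsection{A road map to the proof of Theorem \ref{thm:main}}

A pencil has finitely many reducible fibers, so the ways in which their components are embedded are invariants of the pencil. We build pencils in which one such component is knotted in more and more complicated ways.

\medskip\noindent\textbf{Placing a surface in a fiber.}
Let $f$ be a pencil with fiber class $F$, and let $C$ be a surface on which $f$ restricts to a branched covering of degree $d$. Near $C$ we write $f=[\sigma:\sigma']$ in holomorphic coordinates. We multiply both sections by a power of the equation of $C$ and perturb. If $C^2=-1$, two such steps give a pencil of class $F+dC$ in which $C$ is a component of a fiber (Proposition \ref{prop:marking}). Its genus depends only on homological data, and the symplectic form does not change.

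\medskip\noindent\textbf{Braiding.}
Let $C_0\subset X$ have square zero. Braiding four parallel copies of $C_0$ gives homologous surfaces $S_n$ whose complements have infinitely many different fundamental groups. After one blow-up they become surfaces $C_n$ of square $-1$, to which the previous step applies with a single pencil $f$.

\medskip\noindent\textbf{Recovering the braid.}
The exceptional sphere $E$ kills the meridian of $C_n$, so the group of $S_n$ is visible only in the complement of $C_n\cup E$. Pseudoholomorphic curves show that the pencil determines this complement up to finitely many possibilities (Proposition \ref{prop:finite}). We never compute a monodromy group.

\subsection{Previous work}

Finite sets of inequivalent fibrations or pencils on one manifold were constructed by Park--Yun \cite{PY}, Baykur--Hayano \cite{BH} and Baykur \cite{Bay}, among others. Baykur's examples live on blow-ups of any symplectic $4$-manifold that is not rational or ruled, and he distinguishes them by the intersection numbers of exceptional spheres with the fiber. Our invariant also uses exceptional spheres, but records their position relative to a reducible fiber. The closest work is \cite{LS}, which applies partial conjugations to the Matsumoto--Cadavid--Korkmaz fibration and separates the results with the Johnson homomorphism. Monden--Yoshikawa \cite{MY} have since found infinite families of achiral fibrations.

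Several of our ideas are borrowed. Braiding parallel copies of a square-zero surface is due to Fintushel--Stern \cite{FS} and Smith \cite{SmithBraid}, and Proposition \ref{prop:groups} is a variant of Smith's topological method of distinguishing the results. Perturbing a pencil with a fixed component underlies the degree doubling of Smith \cite{SmithDiv} and Auroux--Katzarkov \cite{AK}, where the fixed component is a fiber. Our version is an analogue for pencils of the inflation of Lalonde--McDuff \cite{LM}. The divisibility argument for Theorem \ref{thm:elliptic} follows the pattern of Auroux--Donaldson--Katzarkov \cite{ADK}.

\subsection{Questions}

Our pencils need a symplectic surface of positive genus and square $-1$, so the following cases call for another idea.

\begin{question}
Does $\CP^2$, or the K3 surface, carry infinitely many inequivalent pencils of one genus? Does $\Sigma_g\times S^2$ carry such families in arbitrarily large genus?
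\end{question}

\begin{question}
Can provisos (i) and (ii) be removed from Theorem \ref{thm:c1}?
\end{question}

\subsection{Organization of the paper}

Section \ref{sec:background} fixes conventions and gives a normal form for a pencil near a surface. Section \ref{sec:graft} shows how to place a surface in a fiber. Section \ref{sec:braid} constructs the braided surfaces. Section \ref{sec:distinguish} defines the invariant and proves Theorems \ref{thm:main} and \ref{thm:c1}. Section \ref{sec:elliptic} proves Theorem \ref{thm:elliptic}.

\section{Lefschetz pencils and adapted surfaces}\label{sec:background}

All $4$-manifolds are closed, connected and oriented. Surfaces in them are closed, connected, oriented and embedded. We identify homology classes with their Poincar\'e duals.

\subsection{Pencils and compatible forms}

A \emph{Lefschetz pencil} on $X$ is a smooth map $f:X-B\to S^2$, where $B$ is finite and nonempty. In suitable oriented charts, $f$ is $[z:w]$ near each point of $B$ (for some oriented identification of $S^2$ with $\CP^1$) and $zw$ near each critical point. We require that the critical values be distinct and that no component of a fiber be a sphere. Blowing up $B$ then gives a relatively minimal Lefschetz fibration. If $F$ is the class of a fiber, then $|B|=F^2$, and each component $S$ of a reducible fiber satisfies
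\begin{equation}\label{eq:component}
S^2=F\cdot S-1\geq-1 .
\end{equation}

An \emph{equivalence} of pencils or fibrations is a pair of orientation-preserving diffeomorphisms of the total spaces and of the bases that intertwines the maps. Allowing the orientations of base and fiber to be reversed merges the classes at most in pairs, so it does not affect our theorems. Equivalent pencils have equivalent fibrations; see \cite[Section 2.1]{LS}.

A symplectic form $\omega$ is \emph{compatible} with a pencil or fibration if it is positive on the fibers at all regular points, and the charts above can be chosen so that $\omega$ tames their complex structures. The genus $h$ is then given by $2h-2=F^2+K\cdot F$, where $K$ is the canonical class. We use the following form of Thurston's argument.

\begin{lem}\label{lem:thurston}
Let $\omega$ be compatible with $f:X-B\to\CP^1$. Let $\alpha$ be an area form on $\CP^1$ and $V$ an open neighborhood of $B$. There is a closed $2$-form $\beta$ on $X$, equal to $f^*\alpha$ outside $V$, with the following properties.
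\begin{enumerate}[(a)]
\item For all $t\geq0$, the form $\omega+t\beta$ is symplectic and compatible with $f$.
\item Let $\mathcal J$ be a compact set of pairs $(x,J)$, where $x\notin V$ is a regular point and $J$ is a positively oriented complex structure on $T_xX$ for which $df_x$ is complex linear. For large $t$, the form $\omega+t\beta$ tames every member of $\mathcal J$.
\end{enumerate}
\end{lem}

\begin{proof}
In the chart at a base point we have $f^*\alpha=i\partial\bar\partial u$, where $u$ is a positive multiple of $\log(|z|^2+|w|^2)$ plus a smooth function of $[z:w]$. Replace $u$ by $\theta\circ u$, where $\theta$ is convex, constant near $-\infty$, and the identity on $[-R,\infty)$ with $R$ large. This defines $\beta$. In the charts at base points and critical points, $\beta$ is a nonnegative $(1,1)$-form. Elsewhere $\beta$ vanishes on the fibers, $\beta^2=0$ and $\omega\wedge\beta\geq0$. This proves (a). In (b) we have $\beta(v,Jv)\geq0$, with equality only on $\ker df_x$, where $\omega(v,Jv)>0$ for $v\neq0$. The claim follows by compactness.
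\end{proof}

\subsection{Adapted surfaces}

Let $C\subset X$ be a surface that avoids the base points and critical points of $f$. Following \cite{DS}, call $C$ \emph{standard} if $f|_C$ has the form $z\mapsto z^m$, $m\geq1$, in oriented charts around each point, and if at each ramification point $df$ maps the normal plane of $C$ to $TS^2$ preserving orientations.

\begin{thm}[{Donaldson \cite{Don}, Donaldson--Smith \cite[Section 2]{DS}}]\label{thm:DS}
Let $[\omega]$ be integral and let $C\subset(X,\omega)$ be a symplectic surface. For arbitrarily large $\ell$ there is a compatible Lefschetz pencil with fiber class $\ell[\omega]$ for which $C$ is standard, with simple ramification.
\end{thm}

For a smooth curve in a projective surface, a general pencil of hypersurface sections will do. In general, for $\ell\geq3$ no fiber has a spherical component. Indeed, by \eqref{eq:component} the two components of a reducible fiber span a positive definite plane, whereas a symplectic sphere of positive square forces $b_2^+=1$ \cite{McD90}.

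\begin{defn}
Let $\omega$ be compatible with $f:X-B\to\CP^1$. A surface $C$ avoiding the base points and critical points is \emph{adapted} to $(f,\omega)$ if $f|_C$ is nonconstant and $TX|_C$ has an $\omega$-tame complex structure $J$ such that $TC$ is a complex subbundle and $df$ is complex linear along $C$.
\end{defn}

An adapted surface is symplectic, and $f|_C$ is holomorphic of degree $F\cdot C$.

\begin{lem}\label{lem:adapt}
Let $C$ be standard, and suppose that the charts on $\CP^1$ at the branch values can be taken holomorphic. Then $C$ is adapted to $(f,\omega+t\beta)$ for large $t$.
\end{lem}

\begin{proof}
Pull back the complex structure of $\CP^1$ to $C$. Near each ramification point choose a complement to $TC$. The map $df$ is an isomorphism on it, so we may pull back the complex structure to it as well. This defines $J$ near the ramification points. Extend the induced complex structure on the oriented normal bundle over $C$. Away from the ramification points, $TX|_C=TC\oplus\ker df$ and $\ker df$ is identified with the normal bundle, so $J$ extends uniquely with $df$ complex linear. Now apply Lemma \ref{lem:thurston}(b).
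\end{proof}

The hypothesis on charts can be arranged in Theorem \ref{thm:DS}: separate the branch values by a small isotopy of $C$, and give $S^2$ a complex structure that agrees with the charts near them.

\begin{lem}[Normal form]\label{lem:normal}
Let $C$ be adapted to $(f,\omega)$ and let $N\to C$ be any holomorphic line bundle of degree $C^2$. Let $g$ be a holomorphic submersion from a neighborhood of the zero section of $N$ to $\CP^1$, with $g|_C=f|_C$. Then a neighborhood of $C$ in $X$ can be identified with a neighborhood of the zero section so that $f=g$ and $\omega$ tames the complex structure of $N$.
\end{lem}

\begin{proof}
We first find a complex bundle isomorphism $A:TC\oplus N\to TX|_C$ that is the identity on $TC$ and satisfies $df\circ A=dg$. Near each ramification point choose a complex complement $\nu$ to $TC$ and put $A|_N=(df|_\nu)^{-1}\circ dg|_N$. The resulting isomorphisms $N\to TX/TC$ over finitely many disks extend over $C$, because the two bundles have the same degree. Where $f|_C$ is unramified, the extension has a unique lift $A|_N$ with $df\circ A=dg$.

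Choose a tubular neighborhood map $\Psi$ with derivative $A$. Then $g$ and $f\circ\Psi$ agree to first order along $C$. Join them along geodesics in $\CP^1$ by maps $g_s$, which are submersions near $C$. The vector field $v_s$ orthogonal to $\ker dg_s$ with $dg_s(v_s)=-\partial_sg_s$ vanishes to second order along $C$. Its time-one flow $\Phi$ satisfies $f\circ\Psi\circ\Phi=g$. The derivative of $\Psi\circ\Phi$ along $C$ is still $A$, so tameness holds along $C$ and hence nearby.
\end{proof}

\subsection{General holomorphic pencils}\label{sec:bertini}

Let a finite-dimensional space of sections of a line bundle embed a smooth quasi-projective surface in projective space. For a general pair $(s,s')$ of these sections, the map $[s:s']$ has transverse base points and nondegenerate critical points with distinct critical values. These points avoid any given curve, the map is nonconstant on that curve, and the critical values avoid any given finite set. This is the classical existence theorem for Lefschetz pencils. Its proof by means of the dual variety \cite[Section 2.1]{Voisin} does not use compactness. Here ``general'' refers to a Zariski open set of pairs, so \emph{every} pair is a limit of general ones.

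\section{Placing a surface in a fiber}\label{sec:graft}

We begin with a way to graft a holomorphic pencil into a given one.

\begin{lem}\label{lem:graft}
Let $C$ have positive genus and be adapted to $(f,\omega)$, and let $U$ be a sufficiently small neighborhood of $C$. Suppose that we are given:
\begin{itemize}
\item an $\omega$-tame complex structure on $U$ for which $f|_U=[\sigma:\sigma']$, where $\sigma,\sigma'$ are holomorphic sections of a line bundle with no common zero;
\item a holomorphic section $\eta$ of another line bundle on $U$, with compact zero divisor $Z$;
\item distinct points $q_1,\dots,q_k\in Z$ and integers $e_1,\dots,e_k\geq1$, where $k\geq0$.
\end{itemize}
Let $(s,s')$ be a pair of holomorphic sections sufficiently close to $(\eta\sigma,\eta\sigma')$ and vanishing to order at least $e_i$ at $q_i$. Blow up the $q_i$ and remove the common divisor $\sum e_iE_i$. Suppose that $[s:s']$ then has transverse base points and nondegenerate critical points, with critical values distinct from each other and from those of $f$.

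Then $X\#k\CPb$ has a Lefschetz pencil $f'$ that equals $[s:s']$ near the preimage of $Z$ and equals $f$ outside $U$. Its fiber class is $F'=F+Z-\sum e_iE_i$. It is compatible with $\omega$ if $k=0$, and with a small blow-up of $\omega$ in general.
\end{lem}

\begin{proof}
Choose open sets $Z\subset U_1\Subset U_2\Subset U$. On a neighborhood of $\overline{U}_2-U_1$, the section $\eta$ does not vanish and $[s:s']$ is $C^\infty$-close to $f$. Interpolate between the two maps there with a fixed cutoff function. The interpolation is a submersion with symplectic fibers, since both conditions are $C^1$-open. Over $U_1$ the new map is holomorphic, and a small blow-up of $\omega$ tames the complex structure. So $f'$ has the required local models and is compatible with that form. Within $U$, the divisor of $s$ is a small deformation of the sum of $Z$ and the divisor of $\sigma$. This gives the formula for $F'$.

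It remains to exclude spherical components. Fix a tubular neighborhood $U'$ of $C$. Each fiber of $f$ meets $C$ in a finite set. By compactness, if $U$ is small then the intersection of each fiber with $U$ lies in a union of disjoint disks of that fiber contained in $U'$. Hence a component $S$ of a fiber of $f'$ either contains a component of a fiber of $f$ with some disks removed, or lies in the blow-up of $U'$. In the first case $S$ has positive genus. In the second case the fiber is reducible, and if $S$ were a sphere then its class would be a combination of the $E_i$, because $C$ is aspherical. By \eqref{eq:component} this class would be $\pm E_i$ with $F'\cdot E_i=0$, contradicting $e_i\geq1$.
\end{proof}

\begin{prop}\label{prop:marking}
Let $C$ be adapted to $(f,\omega)$, with genus $\gamma\geq1$ and $C^2=-1$. Suppose that $d=F\cdot C\geq2\gamma+2$. Then there is a Lefschetz pencil on the same manifold, compatible with $\omega$ and with fiber class $F+dC$, such that $C$ is a component of a reducible fiber and contains no base point.
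\end{prop}

\begin{proof}
Write $f|_C=[P:Q]$, where $P,Q$ are sections of $L=(f|_C)^*\cO(1)$. Let $N$ be a line bundle of degree $-1$ on $C$. On its total space, let $w$ be the tautological section of the pullback of $N$; it vanishes along $C$. The bundle $L\otimes N^{-1}$ is very ample. So for general sections $P_1,Q_1$ of it, $P_1Q-PQ_1$ is nonzero at the ramification points, and
\begin{equation}\label{eq:model}
g=[P+wP_1:Q+wQ_1]
\end{equation}
is a submersion along $C$. By Lemma \ref{lem:normal} we may assume $f=g$ near $C$. We use this twice, with two different bundles $N$. Fix a point $p\in C$.

\medskip\noindent\emph{Step 1: Changing the line bundle $L$.}
Take $N=\cO((d-1)p)\otimes L^{-1}$ and $\eta=w$. Consider the sections
\[
s=s_0+s_1w+s_2w^2,\qquad s_j\in H^0(C,L\otimes N^{1-j}).
\]
The three bundles have degree at least $d-1\geq2\gamma+1$, so these sections embed $N$. They include the two entries of \eqref{eq:model} multiplied by $\eta$. Apply Lemma \ref{lem:graft}, with $k=0$, to a general nearby pair. We get a compatible pencil of class $F+C$, to which $C$ is still adapted by Section \ref{sec:bertini}. Its restriction to $C$ is $[s_0:s_0']$, whose line bundle is $L\otimes N=\cO((d-1)p)$.

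\medskip\noindent\emph{Step 2: Placing $C$ in a fiber.}
Start again with the new pencil, so that now $L=\cO((d-1)p)$. Take $N=\cO(-p)$ and $\eta=w^{d-1}$. Since $L\otimes N^{d-1}$ is trivial, the entries of \eqref{eq:model} multiplied by $\eta$ belong to the space of functions
\[
s=\sum_{j=0}^{d}s_jw^j,\qquad s_j\in H^0(C,\cO(jp)).
\]
The terms with $j=d-1$ and $j=d$ already embed $N-C$. So a general pair defines a Lefschetz pencil on $N-C$.

The coefficient $s_0$ is a constant. Therefore a general pencil has no base point on $C$ and exactly one member containing $C$, which is a general member of the subspace $s_0=0$. That subspace has no base points on $N-C$, so the member is smooth there by Bertini's theorem. Up to a M\"obius transformation, the pencil near $C$ is the function
\[
\frac{s_1w+O(w^2)}{1+O(w)},\qquad 0\neq s_1\in H^0(C,\cO(p)).
\]
The section $s_1$ has a single simple zero, at $p$. So $p$ is the only critical point on $C$. In a suitable local coordinate $x$ on $C$, the quadratic part at $p$ is $xw+cw^2$ for a constant $c$, which is nondegenerate.

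Lemma \ref{lem:graft} now gives a compatible pencil of class $F+C+(d-1)C$ with $C$ in a fiber.
\end{proof}

\section{Braided surfaces}\label{sec:braid}

Let $C_0\subset X$ have genus $\gamma_0\geq1$ and square zero, with a tubular neighborhood $C_0\times D$. Let $A=S^1\times[0,1]\subset C_0$ be an annulus with nonseparating core. Choose distinct interior points $w_1,\dots,w_4\in D$, with $w_1=0$. For odd $n\geq1$, let $b_1,\dots,b_4:[0,1]\to D$ be the strands of the braid $\sigma_1^n\sigma_2^n\sigma_3^n$ on these points, constant near $0$ and $1$. Define
\[
S_n=\big((C_0-A)\times\{w_1,\dots,w_4\}\big)\cup\big\{(\theta,r,b_j(r)):(\theta,r)\in A,\ 1\leq j\leq4\big\}.
\]
The braid induces a $4$-cycle, so $S_n$ is a connected unramified $4$-fold cover of $C_0$. It has class $4C_0$ and genus $\gamma=4\gamma_0-3$.

We choose the strands with $|b_j'|$ \emph{bounded independently of $n$}. To do this, first contract the four points toward $0$, then braid them at a sufficiently small scale, and then expand them again.

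\subsection{The groups of the complements}

\begin{prop}\label{prop:groups}
The groups $G_n=\pi_1(X-S_n)$ fall into infinitely many isomorphism classes.
\end{prop}

\begin{proof}
Let $G$ be a finitely presented group, $\chi:G\to\{\pm1\}$ a homomorphism, and $R$ the field $\Q$ or $\F_p$ with $p$ odd. Let $Z(G,\chi,R)$ be the space of homomorphisms from $G$ to the affine group of $R$ with linear part $\chi$. It is the solution space of a finite homogeneous linear system with integer coefficients. Call $p$ \emph{exceptional} for $G$ if
\[
\dim Z(G,\chi,\F_p)>\dim Z(G,\chi,\Q)
\]
for some $\chi$. There are finitely many $\chi$, so $G$ has finitely many exceptional primes. It suffices to show that every prime $p$ dividing $n$ is exceptional for $G_n$.

Let $\Gamma$ be the fundamental group of the complement of the interior of $C_0\times D$, and let $\mu\in\Gamma$ be the class of $\partial D$. Let $t_1,\dots,t_{2\gamma_0}\in\Gamma$ be pushoffs of standard generators of $\pi_1(C_0)$, where $t_1$ crosses $A$ once and the others avoid $A$. By van Kampen's theorem, $G_n$ is obtained from $\Gamma$ by adding meridians $x_1,\dots,x_4$ and the relations
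\[
x_1x_2x_3x_4=\mu,\qquad t_1x_it_1^{-1}=(\sigma_1^n\sigma_2^n\sigma_3^n)(x_i),\qquad [t_j,x_i]=1\quad(j\geq2).
\]

Let $\chi$ be trivial on $\Gamma$, with $\chi(x_i)=-1$. An element of $Z(G_n,\chi,R)$ consists of a homomorphism $\lambda:\Gamma\to R$ and reflections $x_i\mapsto(y\mapsto c_i-y)$, subject to
\[
c_1-c_2+c_3-c_4=\lambda(\mu),\qquad T_nc=c+2\lambda(t_1)(1,1,1,1),\qquad \lambda(t_j)=0\quad(j\geq2).
\]
Here $T_n$ is the product of three linear maps, the $i$th of which adds $n(c_i-c_{i+1})$ to both $c_i$ and $c_{i+1}$. Let $m_R$ be the dimension of the space of homomorphisms $\Gamma\to R$ that vanish on all the $t_j$. Then $m_{\F_p}\geq m_\Q$.

Over $\F_p$ the map $T_n$ is the identity, so the solution space has dimension $m_{\F_p}+3$. Over $\Q$, the possible $\lambda$ form a space of dimension at most $m_\Q+1$, and $\lambda=0$ implies $T_nc=c$. The three factors of $T_n$ change a vector in linearly independent directions, so each of them must fix $c$. Thus $c_1=c_2=c_3=c_4$, and the solution space has dimension at most $m_\Q+2$.
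\end{proof}

\subsection{One pencil for all the braids}

\begin{prop}\label{prop:prepare}
Suppose that $C_0$ is adapted to $(f_0,\omega_0)$, where $f_0$ has fiber class $F_0$, and put $d_0=F_0\cdot C_0$. Let $e_1=1$ and $e_2,\dots,e_k\geq1$ have sum $e$. Suppose that
\begin{equation}\label{eq:bounds}
d_0\geq(2\gamma_0+1)(2e+1),\qquad a\geq2e .
\end{equation}
Then $M=X\#k\CPb$ has a pencil $f$ with fiber class $F=F_0+aC_0-\sum e_iE_i$, a compatible form $\omega$ deformation equivalent to a blow-up of $\omega_0$, and for each odd $n\geq1$ a surface $C_n$, such that:
\begin{enumerate}[(a)]
\item $C_n$ is adapted to $(f,\omega)$ and has class $4C_0-E_1$ and genus $\gamma$;
\item $C_n$ and the exceptional sphere $E_1$ are holomorphic for a common $\omega$-tame almost complex structure;
\item $\pi_1(M-C_n-E_1)\cong G_n$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The pencil.}
Write $f_0|_{C_0}=[P:Q]$, with line bundle $L$. After a M\"obius transformation, $\infty$ is not a branch value. By Lemma \ref{lem:normal}, $C_0$ has a neighborhood $C_0\times D_0$ on which $f_0=[P+wQ:Q]$ and the product complex structure is tame. Choose $0\neq c\in D_0$, a point $q_1\in C_0\times\{0\}$, and distinct points $q_2,\dots,q_k\in C_0\times\{c\}$.

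We claim that $(L\boxtimes\cO(a+1))-\sum e_iE_i$ is very ample on the blow-up of $C_0\times\CP^1$ at the $q_i$. Let $H=H_0\boxtimes\cO(1)$ with $\deg H_0=2\gamma_0+1$. This bundle is very ample, so $2H-E_i$ is very ample on the blow-up at $q_i$. Hence $\sum e_i(2H-E_i)$ is very ample on the blow-up at all the points. The difference between our bundle and this one has no base points, by \eqref{eq:bounds}. This proves the claim.

Put $\eta=w^{a-e}(w-c)^e$. The sections $\eta(P+wQ)$ and $\eta Q$ belong to this linear system. Apply Lemma \ref{lem:graft} to a general nearby pair. This gives $f$ and a compatible form $\omega_1$. The proper transform of $C_0\times\{0\}$ contains no base point or critical point, and $f$ restricts to a nonconstant map $\psi$ on it.

\medskip\noindent\emph{Step 2: The surfaces.}
Choose the annulus $A$ disjoint from $q_1$ and from the ramification points of $\psi$. Let $D\subset D_0$ be a small disk about $0$. By the implicit function theorem, there are holomorphic coordinates $(x',w)$ near $A\times D$, with $x'=x$ when $w=0$, in which $f=\psi(x')$. For $D$ small, this change of coordinates extends to a diffeomorphism of $C_0\times D$ that preserves $w$.

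Use the resulting product structure to define $S_n$, choosing $w_2,w_3,w_4$ so that the curves $C_0\times\{w_j\}$ avoid the base points and critical points. Let $C_n$ be the proper transform of $S_n$. It has the stated class and genus. Blowing down identifies $M-C_n-E_1$ with a blow-up of $X-S_n$, which proves (c).

\medskip\noindent\emph{Step 3: The form.}
Away from $A\times D$, the surface $C_n$ is holomorphic. Along the braided part, define $J_n$ by requiring $TC_n$ and $TD$ to be complex lines, with the complex structures coming from $A$ and $D$. This agrees with the original structure wherever the strands are constant. Moreover $df$ is $J_n$-linear, because $f=\psi(x')$.

Since the $b_j'$ are uniformly bounded, the structures $J_n$ along all the $C_n$ lie in one compact set as in Lemma \ref{lem:thurston}(b). So a single form $\omega=\omega_1+t\beta$ tames them all, which proves (a). Constructing $\beta$ with holomorphic charts, we also keep the complex structure near $E_1$ tame. Both $C_n$ and $E_1$ are holomorphic there, and $C_n$ is symplectic everywhere. This gives (b).
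\end{proof}

\section{Distinguishing pencils by their reducible fibers}\label{sec:distinguish}

\subsection{The invariant}

\begin{defn}
Let $\pi:Y\to S^2$ be a Lefschetz fibration of genus at least $2$, with fiber class $F$, and let $m\in\Z$. Consider the pairs $(C,E)$ such that:
\begin{itemize}
\item $C$ is a component of a reducible fiber;
\item $E$ is an embedded sphere with $E^2=-1$, $E\cdot C=1$ and $E\cdot F=m$;
\item $C$ and $E$ are $J$-holomorphic for some $J$ tamed by a form compatible with $\pi$.
\end{itemize}
Let $\mathcal G_m(\pi)$ be the set of isomorphism classes of the groups $\pi_1(Y-C-E)$.
\end{defn}

Equivalent fibrations have the same sets $\mathcal G_m$.

\begin{prop}\label{prop:finite}
The set $\mathcal G_m(\pi)$ is finite.
\end{prop}

\begin{proof}
\emph{Step 1: Any two compatible forms are joined by a path of compatible forms} (cf.\ \cite{Gompf}).
At a critical point, the complex structure on the tangent space does not depend on the chart. Indeed, the components of the Hessian of $\pi$ span the complex quadratic forms $\lambda zw+\mu\bar z\bar w$. The kernels of the two degenerate ones are $T^{0,1}$ and $T^{1,0}$, and the orientation of $S^2$ tells them apart.

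Hence every convex combination of two compatible forms is positive on the fibers and tames a fixed complex structure near each critical point. Adding a large multiple of $\pi^*\alpha$ makes all these combinations symplectic. Together with Lemma \ref{lem:thurston}(a), whose proof applies to fibrations, this gives the path. In particular, the canonical class $K$ depends only on $\pi$.

\medskip\noindent\emph{Step 2: There are finitely many classes $[E]$.}
We have $E^2=K\cdot E=-1$ and $F\cdot E=m$. Since $F^2=0$ and $K\cdot F>0$, the classes $F$ and $K$ span an indefinite plane. If $b_2^+(Y)=1$, its orthogonal complement is negative definite, which leaves finitely many possibilities.

The set of classes of symplectic $(-1)$-spheres is invariant under deformation of the form. Distinct such classes are orthogonal unless $Y$ is a blow-up of a rational or ruled surface \cite{McD90,McD92}. So if $b_2^+(Y)>1$, there are at most $b_2(Y)$ of them.

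\medskip\noindent\emph{Step 3: The group depends only on $C$ and $[E]$.}
Let $(C,E)$ and $(C,E')$ be two such pairs with $[E]=[E']$. Join their forms by a path $\omega_s$ as in Step 1. The surface $C$ is symplectic for every $\omega_s$. Join the almost complex structures by a path of $\omega_s$-tame structures $J_s$ that preserve $TC$.

An embedded holomorphic $(-1)$-sphere is regular \cite{HLS}, so it persists under small changes of $J$. We may therefore assume that the path, including its ends, is generic away from $C$. As $C$ has positive genus, no nonconstant holomorphic sphere is contained in it. By transversality \cite[Chapter 3]{MS}, every simple $J_s$-holomorphic sphere then has $c_1\geq1$, since the parametrized moduli space has dimension $2c_1-1$.

Because $c_1(E)=1$, spheres in the class $[E]$ can neither break nor be multiply covered. So their parametrized moduli space is compact. Its members are embedded by the adjunction formula, hence regular, and there is at most one for each $s$ by positivity of intersections. They therefore form a smooth isotopy from $E$ to $E'$. Each of them meets $C$ transversely in exactly one point, since $E\cdot C=1$. The isotopy thus extends to an ambient isotopy preserving $C$, and $Y-C-E\cong Y-C-E'$.

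Finally, there are only finitely many choices of $C$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_0$ be the given surface. Perturb and rescale $\omega_X$ to make it integral, keeping $C_0$ symplectic. By Theorem \ref{thm:DS} and Lemma \ref{lem:adapt}, we may assume that $C_0$ is adapted to a pair $(f_0,\omega_0)$, where $\omega_0$ is deformation equivalent to $\omega_X$ and $d_0$ is as large as we like. Put $q=d_0+\gamma_0-1$, and take $d_0$ so large that the first inequality in \eqref{eq:bounds} holds whenever $e\leq k+3\sqrt{2q}$.

Choose $e_1,\dots,e_k$ and $a$ satisfying \eqref{eq:bounds}, and apply Proposition \ref{prop:prepare}. Each $C_n$ has square $-1$ and degree
\[
d=F\cdot C_n=4d_0-1\geq2\gamma+2 .
\]
Proposition \ref{prop:marking} gives pencils $f_n$ on $M$, all compatible with $\omega$ and all with fiber class $F+d(4C_0-E_1)$. This proves (b) and (c).

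Let $h_0$ be the genus of $f_0$. By adjunction, the common genus of the $f_n$ is
\[
h=h_0+\frac{d(d+2\gamma-1)}{2}+aq-\sum_{i=2}^k\binom{e_i}{2}.
\]
Letting $a$ grow gives infinitely many values. Suppose that $k\geq4$. By Gauss's theorem on triangular numbers, every integer $0\leq r<q$ equals $\binom{e_2}2+\binom{e_3}2+\binom{e_4}2$ for some $1\leq e_i\leq1+\sqrt{2q}$. Taking the remaining $e_i$ equal to $1$, we obtain every sufficiently large $h$.

For (a), let $\pi_n:Y_n\to S^2$ be the fibration associated to $f_n$. No base point lies on $C_n$, so a small isotopy of $E_1$ supported away from $C_n$ moves $E_1$ off the base points. A small blow-up of $\omega$ at these points is compatible with $\pi_n$. By Proposition \ref{prop:prepare}(b) and (c), the pair $(C_n,E_1)$ shows that $G_n\in\mathcal G_{d+1}(\pi_n)$. By Propositions \ref{prop:groups} and \ref{prop:finite}, the $\pi_n$ fall into infinitely many equivalence classes. Passing to a subsequence proves (a).
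\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c1}]
By Theorem \ref{thm:main}, it suffices to present $M$ as a nontrivial blow-up of a symplectic manifold that contains a symplectic surface of positive genus and square zero.

If $M$ is rational, it is diffeomorphic to a nontrivial blow-up of $\CP^2\#9\CPb$, which contains the proper transform of a cubic. If $M$ is irrational ruled, it is diffeomorphic to a nontrivial blow-up of $\Sigma_g\times S^2$ with $g\geq1$. If the canonical class $K$ of $X$ is torsion, the torus in (i) has square zero by adjunction.

In the remaining cases $K$ is not torsion, $K^2\geq0$ and $K\cdot[\omega]\geq0$ \cite{Taubes,Liu}. Write $\SW(A)$ for the Seiberg--Witten invariant of the canonical spin$^c$ structure twisted by a class $A$, taken in Taubes's chamber if $b_2^+=1$. We use the following theorem of Taubes \cite{Taubes} (see \cite{LL01} for $b_2^+=1$). Let $X$ be minimal and neither rational nor ruled. If $A\neq0$ and $\SW(A)\neq0$, then $A$ is represented by disjoint symplectic surfaces of positive genus and nonnegative square, with positive multiplicities.

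Each of these surfaces has square at most $A^2$. So blowing up at most $A^2$ points on one of them produces the surface we need. If $b_2^+>1$, then $\SW(K)=\pm1$, and $c_1^2(M)<0$ says exactly that $k>K^2$.

If $b_2^+=1$, then by (ii) it suffices to show that $\SW(K)$ or $\SW(2K)$ is nonzero. We have $\SW(0)=\pm1$, and $\SW(-K)=0$ because $-K$ has nonpositive area. By conjugation symmetry, the invariants of $K$ and $2K$ in the opposite chamber are $\pm1$ and $0$. Since $0\leq K^2=9-4b_1-b_2^-$ and $b_1$ is even, $b_1$ is $0$ or $2$. If $b_1=0$, the wall-crossing numbers of $K$ and $2K$ are $\pm1$. If $b_1=2$, they are $\pm\frac12K\cdot y$ and $\pm\frac32K\cdot y$, where $y$ is the cup product of a basis of $H^1(X;\Z)$ \cite{LL95}. So either both vanish, and $\SW(K)\neq0$, or neither does, and $\SW(2K)\neq0$.
\end{proof}

\section{Infinitely many pencils on minimal elliptic surfaces}\label{sec:elliptic}

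When $n$ is odd, $E(n)$ already contains surfaces of square $-1$. We vary their homology classes instead of knotting them.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Realize $E(n)$ as the Weierstrass surface $y^2=x^3+b(z)$, where $b$ is a polynomial of degree $6n$ with simple roots. Let $T$ be the fiber class and $S$ the zero section, so that $S^2=-n$ and $K=(n-2)T$. All fibers are irreducible, so $H=S+(n+1)T$ is ample by the Nakai criterion.

Let $R$ be a closed annulus in the $z$-plane that contains no root of $b$ and encircles exactly six. Then $b$ has a sixth root on $R$. So over $R$ the surface is a product $\Sigma\times R$ with $\Sigma$ an elliptic curve, and the rational function $\psi=x^3/b(z)$ depends only on the factor $\Sigma$. Choose an essential annulus $A\subset\Sigma$ that avoids the origin and the critical points of $\psi$. Let $\rho$ be the class of the product of the cores of $A$ and $R$. This is a rim torus of the fiber sum of $E(1)$ and $E(n-1)$, so $\rho\neq0$ and $\rho^2=\rho\cdot S=\rho\cdot T=0$ \cite[Section 3.1]{GS}.

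\medskip\noindent\emph{Step 1: The pencil.}
The poles of $\psi$ lie on $S$ and on fibers outside $R$. So for large $\ell$, the class $\ell H$ is very ample, and $\psi$ is a ratio of two of its sections whose denominator does not vanish on $A\times R$. Let $f$ be the Lefschetz pencil defined by a general nearby pair. It is compatible with a K\"ahler form and is close to $\psi$ on $A\times R$. After shrinking $A$, the implicit function theorem gives coordinates $(x',z)\in A\times R$ in which $f=\psi(x')$.

\medskip\noindent\emph{Step 2: The surfaces.}
Put $\gamma=(n-1)/2$. Take general fibers $T_1,\dots,T_\gamma$, with $T_1$ over an interior point $z_1$ of $R$ and the others outside $R$. The curve $S\cup T_1\cup\dots\cup T_\gamma$ avoids the base points and critical points, and $f$ is unramified on both branches at each node. Smooth each node by the model $uv=\varepsilon$, cut off at a small fixed distance. For small $\varepsilon$, the result is holomorphic except in the cutoff regions, and there $f$ restricts to an orientation-preserving local diffeomorphism.

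For $m\geq1$, replace $A\times\{z_1\}$ by the graph of a map $A\to R$ that equals $z_1$ near $\partial A$ and winds $m$ times around $R$ as one crosses $A$. Since $f=\psi(x')$ there, we obtain a standard surface $C_m$ of genus $\gamma$ that is holomorphic near its ramification points. For a suitable orientation of $\rho$,
\[
[C_m]=S+\gamma T+m\rho,\qquad C_m^2=-1,\qquad d=\ell H\cdot C_m=\ell(\gamma+1).
\]
Lemma \ref{lem:adapt} and Proposition \ref{prop:marking} give a pencil $f_m$ with fiber class $F_m=\ell H+dC_m$ and with $C_m$ in a fiber. The numbers $F_m^2$ and $K\cdot F_m$ do not depend on $m$. So neither do the number of base points and the genus, and the genus tends to infinity with $\ell$.

\medskip\noindent\emph{Step 3: Inequivalence.}
Every diffeomorphism of $E(n)$ preserves $\pm T$, because the Seiberg--Witten basic classes are multiples of $T$ and include $K\neq0$ \cite{GS}. For a pencil with fiber class $F$, consider the orders of the torsion subgroups of
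\[
H_2(E(n);\Z)/\langle T,F,C\rangle,
\]
where $C$ runs over the components of reducible fibers. These orders form a finite set that depends only on the equivalence class of the pencil.

For $f_m$ and $C=C_m$, the sublattice is $\langle T,\ell S,S+m\rho\rangle$. The classes $S$ and $T$ span a unimodular summand, so the quotient is $\langle S,T\rangle^\perp/\langle\ell m\rho\rangle$. Its torsion subgroup has order at least $\ell m$. Hence the $f_m$ fall into infinitely many equivalence classes.
\end{proof}

\end{document}
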